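# Phase-Space Topology of a Single Atom beyond the Lamb–Dicke Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a bulk–boundary correspondence for the Fock-state lattice of a trapped ion, valid to all orders in the Lamb–Dicke parameter $\eta$ and for any finite number of resonant sideband tones. The full lattice is gapless and contains infinitely many domain walls, so it has no Fredholm index. Its zero-energy states are nevertheless counted by an integer, the winding number $W$ of the complex drive envelope over one trap period. For every nonvanishing envelope and almost every $\eta$, there are exactly $|W|$ such states. The sign of $W$ fixes their spin, and the complex zeros of the envelope fix their localization lengths. The signed count equals $W$ outside a set of $\eta$ of Hausdorff dimension zero and survives arbitrary local chiral perturbations. For the driven quantum Rabi model we obtain the phase diagram in closed form. The known transition between opposite spin polarizations is the $\eta\to0$ limit of two transitions, which enclose a phase without a defect state.

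---

*Introduction*—A two-level atom coupled to one oscillator carries an infinite lattice, whose sites are the number states and whose sublattices are the two spin states. Such Fock-state lattices (FSLs) support analogs of the edge modes of the Su–Schrieffer–Heeger (SSH) chain [1]. Lee *et al.* [2] found that the quantum Rabi model (QRM) with a carrier and two first sidebands has one spin-polarized zero-energy defect state. They related its polarization to a phase-space winding number with values 0 and 1. This winding has since been measured in a trapped ion [3]. A second experiment observed the carrier-free state and characterized it by a Fredholm index [4].

These results use the Lamb–Dicke approximation, in which the coupling is linear in $\hat a$ and $\hat a^\dagger$. Phase-space index theory covers more general couplings, provided that the lattice is gapped on a shell around the zero modes [5]. The actual ion–light coupling, however, is an oscillating Laguerre function of the phonon number [6]. As shown below, its local gap closes infinitely often for every $\eta>0$.

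Outside the Lamb–Dicke regime, the counting results known to us concern two tones, for which the Fock amplitudes are explicit products. A carrier and a red sideband produce nonlinear coherent states [6]. Man'ko *et al.* found by an asymptotic analysis that these are normalizable only for $|\alpha|<1/\eta$ [7], and they are singular at Laguerre zeros [8]. Rojkov *et al.* counted the dark states of one raising and one lowering process, under a condition on the limiting ratio of the two couplings [9]. The product formula is lost with three tones, which is already the case in the model of Ref. [2].

Here we solve the counting problem for arbitrary finite drives, without expanding in $\eta$. The invariant takes all integer values, determines the number, spin, and localization of the defect states, and reduces to the result of Ref. [2] as $\eta\to0$. Complete proofs are given in the Appendix.

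*Model and gapless spectrum*—An ion of trap frequency $\nu$ is driven by tones with a common Lamb–Dicke parameter $\eta$. Tone $k$ is detuned by $-k\nu$ and has complex amplitude $\Omega_k$. The field envelope is $f(e^{i\nu t})$, where

$$f(\lambda)=\sum_{k=-q}^{p}\Omega_k\lambda^k,\qquad \Omega_p\Omega_{-q}\neq0,\tag{1}$$

with $p,q\ge0$ and $d=p+q\ge1$. In the resolved-sideband (rotating-wave) limit,

$$\hat H=\hat K\hat\sigma_++\hat K^\dagger\hat\sigma_-,\qquad \hat K=\int_0^{2\pi}\frac{d\theta}{2\pi}\,f(e^{i\theta})\,\hat D(i\eta e^{i\theta}),\tag{2}$$

where $\hat D$ is the displacement operator. In the Fock basis $K_{nm}=\Omega_{m-n}D_{nm}$, with

$$D_{l,l+k}=D_{l+k,l}=e^{-\eta^2/2}(i\eta)^k\sqrt{\frac{l!}{(l+k)!}}\,L_l^{(k)}(\eta^2),\qquad k\ge0.\tag{3}$$

The zero modes of $\hat H$ are spanned by the states $|\psi\rangle|g\rangle$ with $\hat K\psi=0$ and $|\psi\rangle|e\rangle$ with $\hat K^\dagger\psi=0$. We denote their numbers by $n_g$ and $n_e$. Since $D_{nm}$ is symmetric, replacing $f(\lambda)$ by $f(1/\lambda)$ transposes $K$ and exchanges $n_g$ with $n_e$.

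At large $n$ (Appendix A),

$$D_{n,n+k}\simeq A(n)\left[e^{i\chi(n)}+(-1)^ke^{-i\chi(n)}\right],\tag{4}$$

where $A(n)=(4\pi\eta\sqrt n)^{-1/2}$ and $\chi(n)=2\eta\sqrt n-\pi/4$. The hoppings tend to zero, so $\hat K$ is compact (see also Ref. [10]). The energy levels therefore accumulate at zero, and $\hat K$ is not Fredholm.

A local winding number does not settle at large $n$ either. The local Bloch function $e^{i\chi}f(\lambda)+e^{-i\chi}f(-\lambda)$ is even in $\lambda$ when $\sin\chi=0$ and odd when $\cos\chi=0$. Zero-free even and odd functions have windings of opposite parity. Hence the local gap closes whenever $\chi$ advances by $\pi/2$, whatever the drive.

*Phase-space topology of the drive*—Equation (2) superposes displacements around a phase-space circle of radius $\eta$, with weight $f$. Suppose that $f$ does not vanish for $|\lambda|=1$, and order its zeros as $0<|\lambda_1|\le\dots\le|\lambda_d|$. The winding of the weight around that circle is

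$$W=\frac1{2\pi i}\int_0^{2\pi}d\theta\,\frac{d}{d\theta}\ln f(e^{i\theta})=\#\{j:|\lambda_j|<1\}-q.\tag{5}$$

It can be read from a heterodyne record of the drive.

**Theorem.** *Let $f$ have no zero on the unit circle.*

*(i) There is a set $\mathcal N_f\subset(0,\infty)$ of Hausdorff dimension zero such that, for every positive $\eta\notin\mathcal N_f$, all zero modes decay exponentially in $n$, their numbers are finite, and*

$$n_g-n_e=W.\tag{6}$$

*This remains true if finitely many matrix elements of $K$ are changed arbitrarily.*

*(ii) For Lebesgue-almost every $\eta>0$,*

$$n_g=\max(W,0),\qquad n_e=\max(-W,0).\tag{7}$$

*If $W>0$, the zero modes have a basis satisfying*

$$\limsup_{n\to\infty}|\psi^{(j)}_n|^{1/n}=|\lambda_{q+j}|,\qquad j=1,\dots,W.\tag{8}$$

*For $W<0$, the same statement applies to $f(1/\lambda)$.*

*(iii) Exceptional values of $\eta$ do occur. For $f=\Omega_0+\Omega_1\lambda$ with $0<|\Omega_0|<|\Omega_1|$, one has $W=1$ but $n_g=n_e=0$ on a dense $G_\delta$ set of $\eta$.*

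Thus the defect states have $\langle\hat\sigma_z\rangle=-\operatorname{sgn}W$, and their generic number and decay rates do not depend on $\eta$. Any degeneracy and any decay rates can be prescribed by taking $f=\prod_j(\lambda-\lambda_j)$ with $0<|\lambda_j|<1$.

The mechanism appears when $\eta$ is made complex. For $\operatorname{Im}\eta>0$, one exponential in Eq. (4) dominates. After its rows are rescaled, the distant lattice becomes a translation-invariant long-range SSH chain with Bloch function $f(-\lambda)$ and winding $W$. The difficulty is to return to real $\eta$, where the two exponentials compete. Appendix B removes the domain walls near site $N$ by a similarity transformation of norm $e^{O(\sqrt N)}$. This cost is too small to affect exponential decay over a distance $N^{3/5}$. Appendix C then carries the count to the real axis, and Appendix D excludes additional pairs of zero modes.

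Several tools come from quasiperiodic spectral theory. The transformation adapts the solution of the Maryland model [11] to the chirped phase $2\eta\sqrt n$. Complex phases were used for that model in Ref. [12]. The determinant estimate and the subharmonicity argument follow ideas in Ref. [13].

*Phase diagram of the driven QRM*—Take $\Omega_0=w>0$, $i\eta\Omega_1=v_r^*$, and $i\eta\Omega_{-1}=v_{cr}^*$. As $\eta\to0$ at fixed $w,v_r,v_{cr}$, the matrix elements of $\hat K$ tend to those of $w+v_r^*\hat a+v_{cr}^*\hat a^\dagger$. This is the model of Ref. [2].

Let $\phi=(\arg v_r+\arg v_{cr})/2$. After a shift of $\theta$,

$$i\eta e^{i\phi}f=i\eta we^{i\phi}+(|v_r|+|v_{cr}|)\cos\theta+i(|v_r|-|v_{cr}|)\sin\theta.$$

For $|v_r|\ne|v_{cr}|$, this ellipse encloses the origin precisely when

$$\eta^2w^2\left[\frac{\cos^2\phi}{(|v_r|-|v_{cr}|)^2}+\frac{\sin^2\phi}{(|v_r|+|v_{cr}|)^2}\right]<1.\tag{9}$$

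For fixed $\Omega_k$ and almost every $\eta$, the theorem gives three phases:

| Regime | $W$ | Zero modes |
|---|---|---|
| Eq. (9) holds, $\lvert v_r\rvert>\lvert v_{cr}\rvert$ | $+1$ | one, with spin $g$ |
| Eq. (9) is strictly reversed | $0$ | none |
| Eq. (9) holds, $\lvert v_r\rvert<\lvert v_{cr}\rvert$ | $-1$ | one, with spin $e$ |

In the Lamb–Dicke limit, Eq. (9) holds whenever $|v_r|\ne|v_{cr}|$. We then recover the polarization rule of Ref. [2], whose invariant equals $(1+W)/2$. At finite $\eta$ and $\phi=0$, the transition splits into two, located at $|v_r|-|v_{cr}|=\pm\eta w$. At $\phi=\pi/2$ it stays unsplit as long as $\eta w<|v_r|+|v_{cr}|$. For $v_{cr}=0$, Eq. (9) gives the radius $1/\eta$ of Ref. [7]. The coupling ratios used in Ref. [3] satisfy Eq. (9) for all $\phi$ when $\eta<3/8$.

*Discussion*—The topological count of single-atom defect states requires neither the Lamb–Dicke approximation nor a spectral gap. For $W>0$, the defect states are also stationary under optical pumping into $|g\rangle$, including photon recoil. Equation (7) therefore gives the dimension of the dark manifold in multitone reservoir engineering.

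The theorem concerns exact zero modes of the rotating-wave Hamiltonian (2). It does not bound preparation times, and the prefactor of the exponential decay is not uniform in $\eta$. For small $\eta$, the additional domain walls begin only at $n\sim\eta^{-2}$, so long-lived approximate zero modes may persist in the $W=0$ phase. We expect that phase to be easiest to resolve when $\eta$ is of order one. Envelopes that vanish on the unit circle, and drives of several motional modes, are not treated here.

## Appendix

Fix a compact interval $J\subset(0,\infty)$. In Appendices A–C, the positive constants $c$ and $C$ depend only on $f$ and $J$.

*Appendix A: Hopping Amplitudes*—We need Eq. (4) with remainders that are holomorphic in $n$.

**Lemma 1.** *There is $y_0>0$ such that, for $\operatorname{dist}(\eta,J)\le y_0$ and $-q\le k\le p$,*

$$D_{n,n+k}=A(n)\left[e^{i\chi(n)}(1+r_k^+)+(-1)^ke^{-i\chi(n)}(1+r_k^-)\right].\tag{A1}$$

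*The remainders $r_k^\pm$ extend holomorphically to large $|n|$ with $|\arg n|\le y_0$, where they are uniformly $O(|n|^{-1/2})$.*

*Proof.* Let $k\ge0$. Expanding the exponential shows that

$$L_l^{(k)}(x)=\oint\frac{du}{2\pi i}\,(1+u)^{l+k}u^{-k-1}e^{-x/u}.$$

Take $l=n$ for $D_{n,n+k}$ and $l=n-k$ for $D_{n,n-k}$. Substituting $1+u=e^z$ and $z=\eta n^{-1/2}e^{i\vartheta}$ gives

$$D_{n,n\pm k}=i^k\sqrt{\frac{n^k\,l!}{(l+k)!}}\int_{-\pi}^{\pi}\frac{d\vartheta}{2\pi}\,e^{2i\eta\sqrt n\sin\vartheta-ik\vartheta}\,h(z),$$

$$h(z)=e^{(l-n+k+1)z}\Big(\frac z{e^z-1}\Big)^{k+1}\exp\Big[\eta^2\Big(\frac1z-\frac1{e^z-1}-\frac12\Big)\Big].$$

The function $h$ is independent of $n$, is holomorphic near $0$, and has $h(0)=1$. The square-root prefactor is holomorphic for large $|n|$ and equals $1+O(1/n)$.

Deform the contour to $\vartheta=t+i\cos t$, $-\pi\le t\le\pi$, and split it at $t=0$. On the half containing $\pm\pi/2$, we have $\operatorname{Im}\sin\vartheta\ge\cos^2t$ and $|\sin\vartheta\mp1|\le C\cos^2t$. For small $y_0$, it follows that

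$$\operatorname{Re}\left[2i\eta\sqrt n(\sin\vartheta\mp1)\right]\le-c|n|^{1/2}\cos^2t.$$

Each half is holomorphic in $n$. Laplace's method at its single nondegenerate saddle gives the corresponding term of Eq. (A1), uniformly. ∎

*Appendix B: Estimate across the Domain Walls*—Choose $\kappa>0$ so that $f$ has no zero in $|\ln|\lambda||\le4\kappa$. For large $N$, write $n=N+m$ and set

$$L=\lfloor N^{3/5}\rfloor,\qquad\epsilon=N^{-1/5},\qquad\delta=N^{-3/10},\qquad\|\zeta\|^2=\sum_{m\in\mathbb Z}e^{-2\kappa|m|}|\zeta_m|^2.$$

The shift $(S\zeta)_m=\zeta_{m+1}$ satisfies $\|S^k\|\le e^{\kappa|k|}$. If $h$ is holomorphic with $|h|\le H$ on $|\ln|\lambda||\le3\kappa$, its Laurent coefficients are at most $He^{-3\kappa|k|}$. Hence $\|h(S)\|\le CH$.

Let $\tilde K$ be $K$ with row $n$ divided by $A(n)e^{-i\chi(n)}$. By Lemma 1, its entries at large $n$ are uniformly bounded for $\operatorname{Re}\eta\in J$ and $0\le\operatorname{Im}\eta\le y_0$.

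**Lemma 2.** *For large $N$ there is a union $\mathcal B_N$ of at most $CN^{7/5}$ intervals, each of length at most $e^{-N^{1/20}}$, with the following property. If $\operatorname{Re}\eta\in J\setminus\mathcal B_N$ and $0\le\operatorname{Im}\eta\le y_0$, then every $\zeta$ supported in $|m|\le L$ satisfies*

$$\|\zeta\|\le e^{CN^{11/20}}\|\tilde K\zeta\|.\tag{B1}$$

*Proof. Step 1: reduction to small discs.* If $\operatorname{Im}\eta\ge Y/\sqrt N$, then $\tilde K=f(-S)+O(e^{-2Y}+N^{-1/2})$ on the window. Since $f(-S)$ is invertible, Eq. (B1) follows once $Y$ is a large enough constant.

Cover the remaining strip by $O(N^{9/10})$ discs of radius $R=2\epsilon/\sqrt N$ whose centers satisfy $\operatorname{Im}\eta_1\ge\epsilon/\sqrt N$. Fix one center $\eta_1$, let $|\eta-\eta_1|\le8R$, and define

$$\tau=\operatorname{Re}\eta_1/\sqrt N,\qquad U=\operatorname{diag}\big(e^{i[\chi(N)+\tau m]}\big),\qquad M(\eta)=K/A(N).$$

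Both $U$ and $U^{-1}$ are uniformly bounded. For complex $|m|\le8L$, we have $\chi(N+m)=\chi(N)+\tau m+O(\delta)$ and $A(N+m)/A(N)=1+O(\delta)$. Lemma 1 therefore gives

$$M=Uf(S)+U^{-1}f(-S)+\sum_{k,\pm}r_{k,\pm}(m)\,U^{\pm1}S^k,\tag{B2}$$

where each $r_{k,\pm}$ is holomorphic and $O(\delta)$ on $|m|\le8L$.

*Step 2: the similarity transformation.* On the annulus, write $f=\lambda^We^{F_e+F_o}$ with $F_e$ even and $F_o$ odd. An odd function has no constant Laurent coefficient, so $\lambda G'(\lambda)=iF_o(\lambda)$ has a single-valued solution $G$. Define

$$X=e^{G(S)/\tau},\qquad T=S^We^{F_e(S)}X,\qquad\|\zeta\|_X=\|X\zeta\|.$$

Then $\|X^{\pm1}\|\le e^{C\sqrt N}$, and $\|T\zeta\|$ is comparable to $\|\zeta\|_X$. The identity $h(S)U=Uh(e^{i\tau}S)$ gives

$$XU^{\pm1}X^{-1}=U^{\pm1}e^{[G(e^{\pm i\tau}S)-G(S)]/\tau}=U^{\pm1}e^{\mp F_o(S)}+O(\tau).$$

Since $f(-\lambda)=(-\lambda)^We^{F_e-F_o}$, the two main terms of Eq. (B2) acquire a common factor:

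$$X\big[Uf(S)+U^{-1}f(-S)\big]X^{-1}=\Gamma\,S^We^{F_e(S)}+O(\tau).\tag{B3}$$

Here $\Gamma=U+(-1)^WU^{-1}$ is diagonal.

*Step 3: the remainder stays small.* Let $\zeta$ be supported in $|m|\le2L$, and let $P$ project onto $|m|\le3L$. For $Z=X$ or $T$, only Laurent coefficients with $|k|>L$ contribute to $(1-P)Z\zeta$. Hence

$$\|(1+|m|)(1-P)Z\zeta\|\le e^{C\sqrt N-\kappa L}\|\zeta\|_X=o(1)\|\zeta\|_X.\tag{B4}$$

Together with $Xm=[m+SG'(S)/\tau]X$, this gives $\|m\zeta\|_X\le4L\|\zeta\|_X$. Multiplication by $m$ preserves the support, so $\|m^j\zeta\|_X\le(4L)^j\|\zeta\|_X$ for every $j$.

The $j$th Taylor coefficient of $r_{k,\pm}$ is at most $C\delta(8L)^{-j}$. Summing the series gives $\|r_{k,\pm}\zeta\|_X\le C\delta\|\zeta\|_X$. The operators $U^{\pm1}S^k$ are bounded in $\|\cdot\|_X$ by Step 2. Thus, for $\zeta$ supported in $|m|\le L$,

$$\|XM\zeta-\Gamma T\zeta\|\le C\delta\|\zeta\|_X.\tag{B5}$$

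*Step 4: a left inverse at the center.* Regard $M(\eta)$ as a holomorphic family of maps from sequences on $|m|\le L$ to sequences on $|m|\le2L$, both with the Hilbert norm $\|\cdot\|_X$. Across the disc, $\chi(N)$ changes by $O(\epsilon)$. Equation (B5) then gives $\|M(\eta)-M(\eta_1)\|\le C\epsilon$.

At $\eta_1$ we have $\operatorname{Im}\chi(N)\ge2\epsilon$, so $|\Gamma_m|\ge\max\{\epsilon,|\cos(x_0+\tau m)|\}$ for some real $x_0$. Since $\delta\ll\epsilon$, Eqs. (B4) and (B5) imply

$$\|M(\eta_1)\zeta\|_X\ge\tfrac12\|\Gamma PT\zeta\|,\qquad\|PT\zeta\|\ge c\|\zeta\|_X.$$

Let $B$ be the Moore–Penrose left inverse of $M(\eta_1)$. The first inequality gives $\|\Gamma PTB\|\le2$, and the second gives a bounded left inverse of $PT$. Hence $B$ equals $\Gamma^{-1}P$ multiplied on both sides by uniformly bounded maps.

Because $L^{-1}\ll\tau\ll\sqrt\epsilon$, at most $CL\sqrt\epsilon$ sites with $|m|\le3L$ have $|\cos(x_0+\tau m)|\le\sqrt\epsilon$. The trace norm of $B$ therefore satisfies

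$$\|B\|_1\le C\sum_{|m|\le3L}|\Gamma_m|^{-1}\le CL/\sqrt\epsilon.$$

*Step 5: removal of resonances.* The square matrix $Q(\eta)=BM(\eta)$ satisfies $Q(\eta_1)=1$ and $\|Q-1\|_1\le CL\sqrt\epsilon\le C\sqrt N$. By Ky Fan's inequality and $s\le e^{s-1}$, the product of any number of the largest singular values of $Q$ is at most $e^{\|Q-1\|_1}$. Thus

$$|\det Q|\le e^{C\sqrt N},\qquad\|Q^{-1}\|\le e^{C\sqrt N}/|\det Q|.$$

By Jensen's formula, $\det Q$ has at most $C\sqrt N$ zeros in $|\eta-\eta_1|<4R$. Divide it by their Blaschke product. Harnack's inequality bounds the quotient below by $e^{-C\sqrt N}$ on $|\eta-\eta_1|\le R$. On this smaller disc, the Blaschke factor of a zero $\eta'$ has modulus at least $|\eta-\eta'|/5R$.

It follows that $|\det Q|\ge e^{-CN^{11/20}}$ at distance at least $Re^{-N^{1/20}}$ from all these zeros. At such points, $\zeta=Q^{-1}BM\zeta$ and $\|X^{\pm1}\|\le e^{C\sqrt N}$ give Eq. (B1), because the row normalizations of $M$ and $\tilde K$ are comparable in the strip. Take $\mathcal B_N$ to be the projection of all the excluded discs onto the real axis. ∎

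*Appendix C: Signed Count*—Let $\mathcal N_f$ contain every $\eta$ that lies in infinitely many $\mathcal B_N$, for $f(\lambda)$ or $f(1/\lambda)$ and for some $J=[1/j,j]$, $j\in\mathbb N$. Include also the countably many zeros of the $D_{nm}$. The sum $\sum_NN^{7/5}e^{-sN^{1/20}}$ converges for every $s>0$, so $\mathcal N_f$ has Hausdorff dimension zero. Fix a positive $\eta_0\notin\mathcal N_f$.

Call $(\psi_n)_{n\ge0}$ a *bulk solution* if $(K\psi)_n=0$ for all $n\ge q$. Bulk solutions form a $d$-dimensional space, parametrized by $\Psi(n)=(\psi_{n-q},\dots,\psi_{n+p-1})$ at any $n\ge q$. Let $E(\eta)$ be the subspace of bounded ones. Define $\check E(\eta)$ in the same way for $K^T$, with $p$ and $q$ exchanged.

*Uniform decay.* Let $\eta=\eta_0+iy$ with $0\le y\le y_0$. Apply Lemma 2 to the restriction $\zeta$ of a bulk solution to $N-L\le n<N+L$. The sequence $\tilde K\zeta$ vanishes except within distance $d$ of the two cuts, where it is bounded by $C|\Psi(N\mp L)|$. Since $N^{11/20}\ll L$, there is an $N_0$ independent of $y$ such that

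$$|\Psi(N)|\le e^{-\kappa L/2}\max_\pm|\Psi(N\pm L)|,\qquad N\ge N_0.$$

Iterate this inequality for a bounded solution, moving each time to the larger endpoint. If the iteration never drops below $N_0$, it gives $\Psi(N)=0$. Otherwise its steps have total length at least $N-N_0$. In both cases,

$$|\Psi(N)|\le e^{-\kappa(N-N_0)/2}\max_{q\le n<N_0}|\Psi(n)|.\tag{C1}$$

*Dimension of $E$.* We use Perron's theorem [14]. It concerns a monic linear recurrence whose coefficients converge and whose last coefficient never vanishes. Such a recurrence has a basis of solutions for which the values $\limsup|\psi_n|^{1/n}$ are the moduli of the limiting characteristic roots, with multiplicity.

For $y>0$, no $D_{nm}$ vanishes, and Lemma 1 gives $D_{n,n+k}/D_{nn}\to(-1)^k$. The characteristic roots are $-\lambda_j$, so $\dim E(\eta_0+iy)=q+W$. Choose bases with orthonormal initial data $\Psi(q)$, and let $y\to0$ along a subsequence on which these data converge. Equation (C1) passes to the limit. The same argument applies to $K^T$, so

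$$\dim E(\eta_0)\ge q+W,\qquad\dim\check E(\eta_0)\ge p-W.\tag{C2}$$

For any two sequences, define

$$[\xi,\psi]_N=\sum_{n<N}\big[\xi_n(K\psi)_n-(K^T\xi)_n\psi_n\big]=\Big(\sum_{n<N\le m}-\sum_{m<N\le n}\Big)\xi_nK_{nm}\psi_m.\tag{C3}$$

On bulk solutions of $K^T$ and $K$, this form is independent of $N\ge d$. It is nondegenerate, because it consists of two triangular blocks with nonzero diagonal entries $K_{n,n+p}$ and $-K_{n,n-q}$. Letting $N\to\infty$ shows that it vanishes on $\check E\times E$. Therefore $\dim E+\dim\check E\le d$. Both inequalities in Eq. (C2) are then equalities, and $\check E$ is the annihilator of $E$.

*The boundary.* Let $K'$ differ from $K$ in finitely many entries, and take $N$ far beyond them. Let $\mathcal V$ be the space of bounded sequences with $(K'\psi)_n=0$ for $n\ge N$. Their first $N-q$ entries are free, and their tails are those of elements of $E$. Thus $\dim\mathcal V=N+W$. The map

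$$\Phi:\mathcal V\to\mathbb C^N,\qquad\psi\mapsto\big((K'\psi)_n\big)_{n<N}$$

has kernel $\ker K'$.

Suppose that $(\xi_n)_{n<N}$ annihilates the range of $\Phi$. Testing on the free entries gives $(K'^T\xi)_m=0$ for $m<N-q$. The equations with $m\ge N-q$ then extend $\xi$ uniquely to a formal solution of $K'^T\xi=0$. By Eq. (C3) for $K'$, a formal solution annihilates the range exactly when its tail annihilates $E$. This means that its tail belongs to $\check E$, or equivalently that $\xi\in\ell^2$.

The cokernel of $\Phi$ therefore has dimension $n_e$, and $n_g-n_e=(N+W)-N=W$. Exponential decay follows from Eq. (C1). This proves (i). ∎

*Appendix D: Exact Count and Decay Rates*—By transposition we may assume $W\ge0$. In view of (i), Eq. (7) follows if $n_g\le W$ almost everywhere. A formal solution of $K\psi=0$ is determined by $\psi_0,\dots,\psi_{p-1}$, which settles the case $W=p$.

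Otherwise put $s=p-W$. Let $\psi^1,\dots,\psi^s$ be the formal solutions whose initial data are the unit vectors at positions $W,\dots,p-1$. Their entries are rational in $\eta$, with only real poles. Define

$$u_N(\eta)=\frac1N\ln\big|\Psi^1(N)\wedge\dots\wedge\Psi^s(N)\big|,\qquad\gamma=\sum_{|\lambda_j|>1}\ln|\lambda_j|.$$

The sum has $s$ terms. The function $u_N$ is even, because $D_{nm}(-\eta)=(-1)^{n-m}D_{nm}(\eta)$.

*Step 1: real $\eta$.* Replacing $f(\lambda)$ by $f(\rho\lambda)$ changes $K_{nm}$ to $\rho^{-n}K_{nm}\rho^m$. Apply Appendix C for all positive rational $\rho\notin\{|\lambda_j|\}$. For almost every $\eta$, the bulk solutions that are $O(\rho^n)$ then form a space of dimension $\#\{j:|\lambda_j|<\rho\}$. Hence the bulk solutions have a basis with growth rates at most $\ln|\lambda_j|$, and

$$\limsup_Nu_N(\eta)\le\gamma.\tag{D1}$$

If $n_g>W$, some nonzero zero mode has its first $W$ entries equal to zero. It lies in the span of the $\psi^i$ and can be taken as one factor of the wedge product. The other factors contribute at most the $s-1$ largest rates, so the inequality (D1) is then strict. It remains to show that equality holds almost everywhere.

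*Step 2: imaginary $\eta$.* Let $\eta=it$ with $t>1$, and put $\ell_n=L_n(-t^2)$ and $R_n=\ell_{n+1}/\ell_n>1$. Then

$$D_{nm}(it)=e^{t^2/2}(-1)^{n-m}\sqrt{\ell_n\ell_m}\,c_{nm},$$

where $c_{nm}>0$ is the cosine of the angle between $e^{t\hat a}|n\rangle$ and $e^{t\hat a}|m\rangle$. The identity $xL_n^{(1)}=(n+1)(L_n-L_{n+1})$ and the three-term Laguerre recurrence give

$$t^2c_{n,n+1}^2=(n+1)\frac{(R_n-1)^2}{R_n},\qquad(n+1)(R_n-1)=t^2+n\Big(1-\frac1{R_{n-1}}\Big).$$

Turán's inequality $L_n^2\ge L_{n-1}L_{n+1}$ holds for all real arguments [15], so $R_{n-1}\ge R_n$. Combining these relations,

$$0\le1-c_{n,n+1}^2\le(1-1/R_n)/t^2.$$

Moreover, $c_{n,n+1}\le1$ forces $R_n\to1$, so $\ell_n$ grows subexponentially. By the triangle inequality for angles, $c_{nm}=1+O(t^{-2})$ uniformly for $|n-m|\le d$, and $c_{nm}\to1$ there as $n\to\infty$.

Remove the factors $e^{t^2/2}\sqrt{\ell_n\ell_m}$ from $K(it)$ and keep the columns $m\ge W$. The result is within $O(t^{-2})$ in norm of the Toeplitz operator with symbol $\lambda^{-W}f(-\lambda)$. A Toeplitz operator with a continuous zero-free symbol of winding zero is invertible on $\ell^2$ [16]. Fix $t$ so large that the perturbed operator is invertible too. Then no nonzero combination of the $\psi^i$ decays exponentially.

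Perron's theorem supplies $q+W$ decaying bulk solutions at $\eta=it$, with rates $\ln|\lambda_j|<0$. Together with the $\psi^i$, they therefore form a basis. The determinant of their $d$ vectors $\Psi(N)$ has modulus proportional to $\prod_{q\le n<N}|K_{n,n-q}/K_{n,n+p}|$. Its growth rate is $\ln|\Omega_{-q}/\Omega_p|=\sum_j\ln|\lambda_j|$. Hadamard's inequality now gives

$$\liminf_Nu_N(it)\ge\gamma.\tag{D2}$$

*Step 3: comparison.* Let $d\mu=t\,d\eta/[\pi(\eta^2+t^2)]$ on the real line. The wedge product is rational and has no poles in the open upper half-plane. The Poisson–Jensen inequality therefore gives $u_N(it)\le\int u_N\,d\mu$.

To pass to the limit we need uniform integrability. The recurrence gives

$$u_N\le C+\frac CN\sum_{n<N}\ \sum_{m\ge0,\,|m-n|\le d}\Big|\ln\big|D_{n,m+1}/D_{nm}\big|\Big|.$$

Use $L_l^{(k+1)}=L_l^{(k)}-(L_l^{(k)})'$ and $L_{l-1}^{(k+1)}=-(L_l^{(k)})'$. They show that each ratio, or its inverse, is a constant times

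$$\eta\Big[b-\sum_j\frac1{\eta^2-x_j}\Big],\qquad b\in\{0,1\},$$

where the $x_j>0$ are Laguerre zeros. For $\operatorname{Im}\eta>0$, the bracket avoids $(-\infty,0]$. The logarithm of the ratio is therefore holomorphic there, and its imaginary part varies by at most $3\pi$.

By Parseval's identity for conjugate functions, its real part differs from its value at $it$ by at most $3\pi$ in $L^2(\mu)$. The values at $it$ are bounded in $n$ by Step 2. Hence $\max(u_N,0)$ is bounded in $L^2(\mu)$, and the reverse Fatou lemma applies:

$$\gamma\le\limsup_N\int u_N\,d\mu\le\int\limsup_Nu_N\,d\mu.$$

Thus Eq. (D1) is an equality almost everywhere, which proves Eq. (7).

Finally, apply Eq. (7) to $f(\rho\lambda)$ for the same rational $\rho$ as in Step 1. The solutions of $K\psi=0$ with $(\rho^{-n}\psi_n)\in\ell^2$ form a space of dimension $\max(\#\{j:|\lambda_j|<\rho\}-q,\,0)$. A basis adapted to these nested spaces satisfies Eq. (8). This proves (ii). ∎

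*Appendix E: Exceptional Parameters*—For $f=\Omega_0+\Omega_1\lambda$, the formal solution with $\psi_0=1$ is

$$\psi_{N+1}=\sqrt{(N+1)!}\,\Big(\frac{i\Omega_0}{\eta\Omega_1}\Big)^{N+1}\prod_{n=0}^N\frac{L_n(\eta^2)}{L_n^{(1)}(\eta^2)}.$$

For $N\ge1$, the polynomial $L_N^{(1)}$ is irreducible over $\mathbb Q$ [17] and is not proportional to $L_N$. It therefore shares no zero with $L_0,\dots,L_N$, and each of its zeros gives a pole of $\psi_{N+1}$. By Lemma 1, these poles become dense in $(0,\infty)$ as $N\to\infty$.

For each integer $j$, the set of $\eta$ with $\sup_N|\psi_N|>j$ is thus open and dense. Intersect these sets and remove the countably many zeros of the $D_{nm}$. By Baire's theorem, the result is a dense $G_\delta$ set. On it, $\psi$ is unbounded, so $n_g=0$. Also $n_e=0$, because $K^T$ is lower triangular with nonzero diagonal. This proves (iii). ∎
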